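\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{\bfseries Beating Factor Two on Unrelated Machines\\ in Time $(1+\varepsilon)^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of scheduling jobs on $m$ unrelated machines so as to minimize the makespan. The factor $2$ of Lenstra, Shmoys and Tardos has not been improved by a constant in polynomial time, and there is recent evidence that this is impossible. One can beat it in time $2^m$ by guessing which machines process a long job.

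We show that the base of this exponential can be made arbitrarily close to $1$. For every $\delta<1/4$ we give a randomized $(2-\delta)$-approximation algorithm whose running time is $\big(\frac{1-2\delta}{1-4\delta}\big)^m$ times a polynomial. For example, the ratio $1.99$ is achieved in time $1.021^m$. We also give a deterministic algorithm with exponent $O(\delta\log(1/\delta)\,m)$. Both algorithms allow arbitrary processing times, and both respect a budget on assignment costs exactly. We do not obtain a fixed ratio below $2$ in time $2^{o(m)}$.
\end{abstract}

\section{Introduction}

We consider the problem of \textsc{Makespan Minimization on Unrelated Machines}. An instance consists of a set $M$ of $m$ machines, a set $J$ of $n$ jobs, and a processing time $p_{ij}\in\mathbb{Q}_{\ge0}\cup\{\infty\}$ for each machine $i$ and job $j$. A \emph{schedule} is a map $\sigma:J\to M$, and the \emph{load} of a machine is the total processing time of its jobs. The goal is to find a schedule that minimizes the makespan
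\[
\max_{i\in M}\sum_{j:\sigma(j)=i}p_{ij}.
\]

Lenstra, Shmoys and Tardos~\cite{LST} gave a $2$-approximation algorithm and proved that any ratio below $3/2$ is NP-hard to achieve. Shchepin and Vakhania~\cite{SV} refined the guarantee to $2-1/m$. Shmoys and Tardos~\cite{ST} extended the factor $2$ to the \textsc{Generalized Assignment} problem, in which assignments also have costs and the total cost must not exceed a budget. Whether the constant $2$ can be lowered is one of the ten open problems of Schuurman and Woeginger~\cite{SW}.

Two results suggest that more than polynomial time may be needed. Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter~\cite{BLMRS} showed that a ratio below $2$ would give a constant-factor approximation for the \textsc{Santa Claus} problem. A recent preprint~\cite{Barriers} rules out such a ratio in polynomial time under a complexity hypothesis. It is therefore natural to ask how much time it takes to beat $2$.

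The number of machines is the usual parameter for this question. There are approximation schemes that run in time $n^{O(m/\varepsilon)}$~\cite{LST} and $n\,(m/\varepsilon)^{O(m)}$~\cite{JP}. For a ratio that is merely below $2$, it is enough to know which machines process a long job in an optimal schedule. Advice of this kind is studied by Schieber, Shachnai and Tamir~\cite{SST}. Trying all possibilities takes time $2^m$, and we are not aware of an earlier algorithm for general instances that achieves a fixed ratio below $2$ faster than this. At the other end, the reduction in~\cite{LST} uses one machine per triple of a three-dimensional matching instance. So under the Exponential Time Hypothesis, ratios below $3/2$ need time $2^{\Omega(m)}$. This leaves open whether there is a constant $c>1$ such that time $c^m$ is needed for \emph{every} ratio below $2$.

\paragraph{Our results.}
We show that there is no such constant. Let $N$ denote the encoding length of the input, including $\delta$, and let $h$ be the binary entropy function.

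\begin{theorem}\label{thm:main}
Let $0<\delta<1/4$ be rational, and let $q=2\delta/(1-2\delta)$.
\begin{enumerate}
\item There is a randomized algorithm for \textsc{Makespan Minimization on Unrelated Machines} that returns a $(2-\delta)$-approximate schedule with probability at least $1-2^{-N}$. Its expected running time is
\[
(1-q)^{-m}\,\poly(N)=\Big(\frac{1-2\delta}{1-4\delta}\Big)^{m}\poly(N).
\]
\item If $\delta\le1/6$, there is a deterministic $(2-\delta)$-approximation algorithm that runs in time $2^{h(q)m}\,\poly(N)$.
\end{enumerate}
\end{theorem}

In particular, for every $\varepsilon>0$ a ratio of $2-\Omega(\varepsilon)$ is achievable in randomized time $(1+\varepsilon)^m\poly(N)$. Some values are listed below, without the polynomial factors.

\begin{center}
\begin{tabular}{c|ccc}
ratio & $1.99$ & $1.95$ & $1.9$\\\hline
randomized & $1.021^m$ & $1.125^m$ & $1.334^m$\\
deterministic & $1.105^m$ & $1.418^m$ & $1.755^m$
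\end{tabular}
\end{center}

We prove both parts for \textsc{Generalized Assignment} with a separate target for each machine, and the budget is never exceeded. The deterministic algorithm also shows that $O(\delta\log(1/\delta)\,m+\log m)$ bits of advice suffice to achieve the ratio $2-\delta$ in polynomial time.

The result has a clear limitation. For each fixed $\delta$ our running time is still exponential in $m$. We do not settle whether a fixed ratio below $2$ is possible in quasi-polynomial time, or even in time $2^{o(m)}$.

Our approach is to guess only when a linear program shows that the guess is likely to be right. The rounding of Shmoys and Tardos loses a factor less than $2$ on a machine in two situations: when the machine has no very long job, and when it has a little spare capacity. We look for a fractional solution that gives spare capacity to every machine on which very long jobs are still allowed. If none exists, duality provides a probability distribution on these machines under which very few have a very long job in the optimal schedule. We sample one machine from this distribution and forbid very long jobs on it. This algorithm is presented in Section~\ref{sec:random}. In Section~\ref{sec:det} we replace sampling by branching, and use a concave objective to bound the number of times that the unlikely branch is taken.

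\paragraph{Further related work.}
Ratios below $2$ are known for special cases. When $p_{ij}\in\{p_j,\infty\}$, Svensson~\cite{Sve} showed that the optimum can be estimated within a factor below $2$, and Jansen and Rohwedder~\cite{JR} gave a quasi-polynomial-time $(11/6+\varepsilon)$-approximation. For instances with two processing times, Bamas et al.~\cite{BLMRS} obtained the ratio $2-1/\mathrm{polylog}(n)$ in quasi-polynomial time. Baba, Bampis and Mitropoulos~\cite{BBM} search for the long assignments that are missing from a given prediction. Our algorithms need no prediction.

The two algorithmic templates that we use are established ones. Repeating a random choice that has a bounded chance of conflicting with a fixed solution underlies Sch\"oning's algorithm~\cite{Sch}, monotone local search~\cite{FGLS}, and randomized branching for approximation~\cite{KS}. Bounding a search tree by the drop in the value of a linear program is the method of LP-guided branching~\cite{LNRRS}. The rounding in Section~\ref{sec:lp} is that of Shmoys and Tardos~\cite{ST}. Our contribution is to show that the relaxation below yields an error probability, and a fraction of costly branches, of only $O(\delta)$.

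\section{The Truncated LP}\label{sec:lp}

We work with the following promise problem. We are given processing times $p_{ij}$, rational costs $c_{ij}\ge0$, a budget $B$, and a rational target $T_i>0$ for each machine. We are promised that some schedule $\sigma^*$ has cost at most $B$ and load at most $T_i$ on each machine $i$. We call a schedule \emph{acceptable} if it has cost at most $B$ and load at most $(2-\delta)T_i$ on each machine $i$. The task is to find an acceptable schedule.

After dividing $p_{ij}$ by $T_i$ we may assume that every target is $1$. We discard all pairs $(i,j)$ with $p_{ij}>1$, since $\sigma^*$ does not use them. Throughout this section $0<\delta\le1/4$.

\begin{definition}[Big and huge pairs]
A pair $(i,j)$ is \emph{big} if $p_{ij}>1/2$, and \emph{huge} if $p_{ij}>1-\delta$. Its \emph{truncated size} is $\bar p_{ij}=\min\{p_{ij},1/2\}$. The \emph{slack} of machine $i$ in a fractional assignment $x$ is
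\[
s_i(x)=1-\sum_{j}\bar p_{ij}x_{ij}.
\]
\end{definition}

Note that $s_i$ is an affine function of $x$. For a set $C\subseteq M$ of \emph{closed} machines, let $Q(C)$ be the polytope of all $x\ge0$, indexed by the remaining pairs, that satisfy
\begin{align}
\sum_{i}x_{ij}&=1 &&\text{for all } j\in J,\label{eq:job}\\
s_i(x)&\ge0 &&\text{for all } i\in M,\label{eq:load}\\
\sum_{j:\,(i,j)\text{ big}}x_{ij}&\le1 &&\text{for all } i\in M,\label{eq:big}\\
x_{ij}&=0 &&\text{for all huge } (i,j) \text{ with } i\in C,\label{eq:closed}\\
\sum_{i,j}c_{ij}x_{ij}&\le B.\label{eq:cost}
\end{align}

Let $x^*$ be the incidence vector of $\sigma^*$, and let $H$ be the set of machines on which $\sigma^*$ uses a huge pair. The algorithms know neither $x^*$ nor $H$.

\begin{lemma}\label{lem:opt}
If $C\cap H=\emptyset$, then $x^*\in Q(C)$. Moreover, $s_i(x^*)\ge1/2-\delta$ for every $i\in H$.
\end{lemma}

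\begin{proof}
Constraints \eqref{eq:job}, \eqref{eq:load} and \eqref{eq:cost} hold by the choice of $\sigma^*$. Constraint \eqref{eq:big} holds because two big jobs do not fit on one machine, and \eqref{eq:closed} holds because $C\cap H=\emptyset$. On a machine $i\in H$ the huge job has truncated size $1/2$, and the other jobs have total size less than $\delta$.
\end{proof}

The next lemma is the rounding of Shmoys and Tardos~\cite{ST}, with the analysis carried out for truncated sizes.

\begin{lemma}\label{lem:round}
Let $x\in Q(C)$, and suppose that $s_i(x)\ge\delta$ for every $i\notin C$. Then an acceptable schedule can be computed from $x$ in polynomial time.
\end{lemma}

\begin{proof}
For each machine $i$, sort the jobs with $x_{ij}>0$ in nonincreasing order of $p_{ij}$. In this order, place intervals of lengths $x_{ij}$ one after another on $[0,\infty)$, starting at $0$. The $r$-th \emph{slot} of $i$ is the interval $[r-1,r)$. We say that a job \emph{meets} a slot if their intersection has positive length.

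These intersection lengths form a fractional matching between jobs and slots. By \eqref{eq:job} it covers every job exactly once, and it covers every slot at most once. By \eqref{eq:cost} its cost is at most $B$. The bipartite matching polytope is integral. Hence a minimum-cost matching computation assigns each job to a slot that it meets, with at most one job per slot and total cost at most $B$. We schedule each job on the machine that owns its slot.

Fix a machine $i$. The job in its first slot has size at most $1$. If $i\in C$, this job has size at most $1-\delta$ by \eqref{eq:closed}.

Now let job $j$ be assigned to slot $r\ge2$ of $i$. Big jobs come first in the order, and their total length is at most $1$ by \eqref{eq:big}. So $j$ is not big, and $p_{ij}=\bar p_{ij}$. Slot $r-1$ is completely covered, and every job that meets it has truncated size at least $\bar p_{ij}$. Therefore $p_{ij}$ is at most the fractional truncated load in slot $r-1$. Summing over $r\ge2$, the jobs outside the first slot have total size at most
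\[
\sum_j\bar p_{ij}x_{ij}=1-s_i(x).
\]
The load of $i$ is thus at most $(1-\delta)+1-s_i(x)\le2-\delta$ if $i\in C$, and at most $1+1-s_i(x)\le2-\delta$ if $i\notin C$.
\end{proof}

With $\delta=1/4$ and $C=M\setminus H$, the two lemmas show that the ratio $7/4$ is achieved by trying all $2^m$ sets $C$. The point of the following sections is that for small $\delta$ we need not find $H$. A machine outside $H$ may stay open, provided that it can be given slack $\delta$.

\section{Randomized Algorithm}\label{sec:random}

In this section we prove the following theorem.

\begin{theorem}\label{thm:random}
Let $0<\delta<1/4$ and $q=2\delta/(1-2\delta)$. There is an algorithm that runs in expected polynomial time and returns either an acceptable schedule or \textsc{fail}. If the promise holds, it returns a schedule with probability at least $(1-q)^m$.
\end{theorem}

\subsection{Intuitive Algorithm Description}

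We start with no closed machines, and try to give slack $\delta$ to all machines that are not closed. If this is possible, Lemma~\ref{lem:round} finishes the job. If it is impossible, there is a weighting of these machines under which every solution of the relaxation has average slack less than $\delta$.

As long as no machine of $H$ has been closed, $x^*$ is one such solution. It gives slack close to $1/2$ to each machine of $H$, which is far more than we asked for. So $H$ carries only about $2\delta$ of the weight, and a machine drawn from the weighting can be closed with little risk.

\subsection{Description of the Algorithm}

For $C\ne M$ with $Q(C)\neq\emptyset$, define
\[
t(C)=\max_{x\in Q(C)}\ \min_{i\notin C}s_i(x).
\]
This is the value of a linear program. By linear programming duality there is a probability distribution $\pi$ on $M\setminus C$ such that
\begin{equation}\label{eq:dual}
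\sum_{i\notin C}\pi_i\,s_i(x)\le t(C)\qquad\text{for all }x\in Q(C).
\end{equation}
Indeed, write the program as maximizing $t$ subject to $x\in Q(C)$ and $t\le s_i(x)$ for all $i\notin C$. Then $\pi$ is the vector of optimal dual multipliers of the constraints $t\le s_i(x)$. It can be computed in polynomial time and has polynomial encoding length. We can therefore sample from it in expected polynomial time.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Algorithm 1.} Set $C=\emptyset$ and repeat the following.
\begin{enumerate}
\item If $Q(C)=\emptyset$, return \textsc{fail}.
\item If some $x\in Q(C)$ has $s_i(x)\ge\delta$ for all $i\notin C$, round it by Lemma~\ref{lem:round} and return the schedule.
\item Otherwise compute a distribution $\pi$ that satisfies \eqref{eq:dual}. Draw a machine from $\pi$ and add it to $C$.
\end{enumerate}
}}
\end{center}

If $C=M$, the algorithm stops in Step 1 or Step 2. So whenever Step 3 is reached we have $C\ne M$, $Q(C)\ne\emptyset$ and $t(C)<\delta$. Each execution of Step 3 closes a new machine, so there are at most $m$ executions.

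\subsection{Analysis of the Algorithm}

The key lemma bounds the risk of a single step.

\begin{lemma}\label{lem:risk}
Suppose that $C\cap H=\emptyset$ when Step 3 is executed. Then $\sum_{i\in H}\pi_i\le q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:opt} we have $x^*\in Q(C)$, and every machine of $H$ has slack at least $1/2-\delta$ in $x^*$. All other slacks are nonnegative. Applying \eqref{eq:dual} to $x^*$ gives
\[
\Big(\frac12-\delta\Big)\sum_{i\in H}\pi_i\ \le\ \sum_{i\notin C}\pi_i\,s_i(x^*)\ \le\ t(C)\ <\ \delta .
\]
The claim follows since $q=\delta/(1/2-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
There are at most $m+1$ iterations, and each takes expected polynomial time. Every schedule that is returned is acceptable by Lemma~\ref{lem:round}.

Suppose that the promise holds. Condition on any history in which no machine of $H$ has been closed. By Lemma~\ref{lem:risk}, the next execution of Step 3, if there is one, avoids $H$ with probability at least $1-q$. There are at most $m$ executions. Hence $C\cap H=\emptyset$ holds throughout with probability at least $(1-q)^m$. In that event $x^*\in Q(C)$ at all times, so the algorithm never stops in Step 1 and must return a schedule.
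\end{proof}

Repeating Algorithm 1 independently $\lceil k(1-q)^{-m}\rceil$ times reduces the failure probability to at most $e^{-k}$.

\section{Deterministic Algorithm}\label{sec:det}

We now remove the randomness, at the price of a factor $O(\log(1/\delta))$ in the exponent.

\begin{theorem}\label{thm:det}
Let $0<\delta\le1/6$ and $q=2\delta/(1-2\delta)$. There is a deterministic algorithm that runs in time $2^{h(q)m}\poly(N)$ and returns either an acceptable schedule or \textsc{fail}. If the promise holds, it returns a schedule.
\end{theorem}

\subsection{Intuitive Algorithm Description}

We pick a machine with too little slack and branch on whether it belongs to $H$. In one branch we close it. In the other we require it to have slack $1/2-\delta$. Done naively, this produces a search tree with $2^m$ leaves.

To do better, we always branch at a solution that maximizes the total slack, where each machine counts only up to $\delta$. If a machine is below $\delta$ at such a solution, then raising its slack must cost the other machines at least as much as it gains. Raising it all the way to $1/2-\delta$ therefore lowers the objective by a constant. The objective is at most $\delta m$ to begin with, so this can happen only $O(\delta m)$ times.

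\subsection{Description of the Algorithm}

A \emph{state} is a pair $(C,O)$ of disjoint sets of machines. Define
\[
Q(C,O)=\{x\in Q(C):\ s_i(x)\ge1/2-\delta\ \text{ for all }i\in O\},
\qquad
F(x)=\sum_{i\in M}\min\{s_i(x),\delta\}.
\]
The state is \emph{feasible} if $Q(C,O)\ne\emptyset$. For a feasible state let
\[
\Phi(C,O)=\max\{F(x):x\in Q(C,O)\}.
\]
The function $F$ is a sum of minima of affine functions. So it is concave, and a maximizer can be found by linear programming.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Algorithm 2.} Call $\textsc{Search}(\emptyset,\emptyset)$. If it ends without a schedule, return \textsc{fail}.

\medskip
$\textsc{Search}(C,O)$:
\begin{enumerate}
\item If $Q(C,O)=\emptyset$, end this call.
\item Compute $x\in Q(C,O)$ with $F(x)=\Phi(C,O)$.
\item If $s_i(x)\ge\delta$ for all $i\notin C$, round $x$ by Lemma~\ref{lem:round}, output the schedule, and halt.
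\item Otherwise let $i\notin C$ be the first machine with $s_i(x)<\delta$. Call $\textsc{Search}(C\cup\{i\},O)$ and then $\textsc{Search}(C,O\cup\{i\})$.
\end{enumerate}
}}
\end{center}

The machine $i$ in Step 4 is not in $O$, because $1/2-\delta\ge\delta$. So both recursive calls receive valid states, and the recursion has depth at most $m$.

\subsection{Bound on the Size of the Search Tree}

\begin{lemma}\label{lem:drop}
Let $i$ be the machine chosen in Step 4 at the state $(C,O)$.
\begin{enumerate}
\item If $(C\cup\{i\},O)$ is feasible, then $\Phi(C\cup\{i\},O)\le\Phi(C,O)$.
\item If $(C,O\cup\{i\})$ is feasible, then $\Phi(C,O\cup\{i\})\le\Phi(C,O)-(1/2-2\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $Q(C\cup\{i\},O)\subseteq Q(C,O)$.

For the second, let $x$ be the maximizer computed in Step 2, and let $x'\in Q(C,O\cup\{i\})$ be arbitrary. Put $x_\lambda=(1-\lambda)x+\lambda x'$. Since $s_i(x)<\delta$, we can choose $\lambda\in(0,1)$ so small that $s_i(x_\lambda)<\delta$. We also have $s_i(x')\ge1/2-\delta\ge\delta$. Hence the term of machine $i$ in $F(x_\lambda)$ is
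\[
(1-\lambda)s_i(x)+\lambda s_i(x')
=(1-\lambda)\min\{s_i(x),\delta\}+\lambda\min\{s_i(x'),\delta\}+\lambda\big(s_i(x')-\delta\big).
\]
Every other term of $F$ is concave. Adding them up,
\[
F(x_\lambda)\ \ge\ (1-\lambda)F(x)+\lambda F(x')+\lambda\big(s_i(x')-\delta\big).
\]
On the other hand $x_\lambda\in Q(C,O)$, so $F(x_\lambda)\le F(x)$. Combining the two inequalities and dividing by $\lambda$ gives
\[
F(x')\ \le\ F(x)-\big(s_i(x')-\delta\big)\ \le\ \Phi(C,O)-(1/2-2\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:few}
Every feasible state $(C,O)$ that Algorithm 2 reaches satisfies $|O|\le qm$.
\end{lemma}

\begin{proof}
All ancestors of a feasible state are feasible. We have $\Phi(\emptyset,\emptyset)\le\delta m$, so Lemma~\ref{lem:drop} gives
\[
\Phi(C,O)\le\delta m-(1/2-2\delta)|O|.
\]
At any point of $Q(C,O)$, each machine of $O$ contributes $\delta$ to $F$, and the other machines contribute nonnegative amounts. So $\Phi(C,O)\ge\delta|O|$. Together these bounds give $(1/2-\delta)|O|\le\delta m$.
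\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Describe each call by the binary string of branches that leads to it, writing $1$ when a machine is added to $O$. By Lemma~\ref{lem:few}, the string of a feasible state has length at most $m$ and contains at most $qm$ ones. Since $\delta\le1/6$ we have $q\le1/2$. The number of feasible states reached is therefore at most
\[
(m+1)\sum_{k\le qm}\binom mk\ \le\ (m+1)\,2^{h(q)m}.
\]
Only feasible states make recursive calls, and each makes at most two. Every call takes polynomial time apart from its recursive calls. This proves the bound on the running time.

Any output is acceptable by Lemma~\ref{lem:round}. Suppose now that the promise holds. Follow the path of the search tree that adds the chosen machine to $O$ if it lies in $H$, and to $C$ otherwise. Along this path $C\cap H=\emptyset$ and $O\subseteq H$, so $x^*\in Q(C,O)$ by Lemma~\ref{lem:opt}. The path thus never ends in Step 1. It has length at most $m$, so it ends in Step 3. Hence the algorithm outputs a schedule, either on this path or before reaching it.
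\end{proof}

The successful path is determined by the positions of its at most $qm$ ones, and it can be followed in polynomial time. This gives the bound on advice mentioned in the introduction.

\begin{corollary}
For $0<\delta\le1/6$ there is a deterministic polynomial-time algorithm that, whenever the promise holds, finds an acceptable schedule from a suitable advice string of $h(q)m+O(\log m)$ bits.
\end{corollary}

It remains to pass from the promise problem to makespan minimization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that every job has a finite processing time on some machine. Scale the finite processing times to integers, and set all costs and the budget to $0$. If every job has processing time $0$ on some machine, then $\OPT=0$ and we are done.

Otherwise we perform a binary search on integers $T_{\mathrm{lo}}<T_{\mathrm{hi}}$. We maintain that $T_{\mathrm{lo}}<\OPT$ and that we hold a schedule of makespan at most $(2-\delta)T_{\mathrm{hi}}$. Initially $T_{\mathrm{lo}}=0$, and $T_{\mathrm{hi}}$ is the makespan of the schedule that puts each job on its fastest machine.

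To test an integer $T$ between them, we solve the promise problem with $T_i=T$ for all $i$. We use Algorithm 2 in the deterministic case and repeated runs of Algorithm 1 in the randomized case. If a schedule is returned, we set $T_{\mathrm{hi}}=T$. Otherwise we set $T_{\mathrm{lo}}=T$.

A test with $T\ge\OPT$ always succeeds in the deterministic case. In the randomized case there are $\poly(N)$ tests, so $(1-q)^{-m}\poly(N)$ repetitions per test ensure that all such tests succeed with probability at least $1-2^{-N}$. The search ends with $T_{\mathrm{hi}}=T_{\mathrm{lo}}+1\le\OPT$, and we return the schedule that we hold.
\end{proof}

\section{Conclusion}

We have shown that the factor $2$ for scheduling on unrelated machines can be beaten by a constant in time $c^m\poly(N)$ for every $c>1$. The result holds for arbitrary processing times and with an exact budget on assignment costs.

The main question left open is whether the ratio can be kept fixed while the exponent tends to zero. Is there an absolute constant $\delta>0$ and a $(2-\delta)$-approximation algorithm that runs in time $2^{o(m)}\poly(N)$, or in quasi-polynomial time? By the reduction of Bamas et al.~\cite{BLMRS}, a quasi-polynomial-time algorithm would give a constant-factor approximation for the \textsc{Santa Claus} problem within such a time bound. Li~\cite{Li} recently obtained this for the special case of max-min degree arborescence. Our analysis requires that no machine of $H$ is ever closed. To go further along these lines, one would need an algorithm that recovers from closing some of them.

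\end{document}
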